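\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\title{Rigid Complexes via Mixed Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Mathematics Subject Classification} 2020.
Primary: 13D09; Secondary: 16E45, 13D03, 18G80.}
\keywords{DG algebras, derived categories, squaring operation, rigid complexes.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\xar}{\xrightarrow}
\newcommand{\opn}{\operatorname}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\Sq}{\opn{Sq}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\opn{RHom}}
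\newcommand{\Tr}{\opn{Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\bx}{\boxtimes}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\en}{^{\mathrm{e}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\begin{abstract}
Let $A \to B$ be a homomorphism of commutative rings. Yekutieli and Zhang
defined the {\em square} $\Sq_{B/A} M$ of a complex of $B$-modules $M$ by
means of a flat DG algebra resolution of $B$. Their theory of rigid complexes
rests on the theorem that the square, with its functoriality in $B$ and $M$,
is independent of the resolution. The published proofs of this theorem use
the homotopy theory of noncommutative DG algebras. We give a short proof that
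needs no homotopy between algebra homomorphisms. The two tensor factors are
resolved separately and changed one at a time, as in the balancing of
$\opn{Tor}$.

We then derive the main properties of rigid complexes: absence of
automorphisms, tensor products, pullbacks along finite and essentially smooth
homomorphisms, and existence.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Rigidity was introduced by Van den Bergh \cite{VdB} in order to single out a
canonical dualizing complex over a noncommutative algebra over a field.
Yekutieli and Zhang \cite{YZ} carried the notion over to commutative algebras
over an arbitrary base ring, as the first step in a new approach to
Grothendieck duality. The purpose of this paper is to give a simple proof of
the theorem that makes this passage possible, and to recover from it their
main results on rigid complexes.

All rings below are commutative. We write $\D(B)$ for the derived category of
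$B$-modules. For noetherian $B$, the complexes with bounded and finitely
generated cohomology form the subcategory $\Dbf(B)$.

Let $B$ be an $A$-algebra and $M \in \D(B)$. When $A$ is a field, rigidity
compares $M$ with $\RHom_{B \ot_A B}(B, M \ot_A M)$. In general one first
chooses a {\em flat resolution} of $B$, that is, a quasi-isomorphism
$R \to B$ of commutative DG $A$-algebras with $R$ K-flat over $A$, and forms
\[ \Sq^R M := \RHom_{R \ot_A R}(B, M \Lot_A M) \in \D(B) . \]
Suppose $u : B \to C$ is a homomorphism of $A$-algebras, $N \in \D(C)$, and
$\phi : N \to M$ is a morphism in $\D(B)$. A lifting $w : R \to S$ of $u$ to
flat resolutions gives a morphism $\Sq^w(\phi) : \Sq^S N \to \Sq^R M$, induced
by $u$ and $\phi \ot \phi$. The main theorem says that none of this depends on
the choices.

\begin{thm} \label{thm0.1}
Let $A$ be any ring. For all $B, M, u, \phi$ as above there are objects
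$\Sq_{B/A} M \in \D(B)$, isomorphisms $\sigma_R : \Sq_{B/A} M \iso \Sq^R M$
indexed by the flat resolutions $R$ of $B$, and morphisms
\[ \Sq_{u/A}(\phi) : \Sq_{C/A} N \to \Sq_{B/A} M \]
in $\D(B)$, such that
$\sigma_R \circ \Sq_{u/A}(\phi) = \Sq^w(\phi) \circ \sigma_S$
for every lifting $w : R \to S$ of $u$. These morphisms respect identities and
composition, and $\Sq_{u/A}(c \phi) = c^2 \Sq_{u/A}(\phi)$ for $c \in C$.
\end{thm}

This is Theorem \ref{thm2} below. It comprises \cite[Theorems 2.2 and 2.3]{YZ}
and their corollaries.

The whole difficulty is to show that two liftings $w, w'$ of $u$ induce the
same morphism. The argument in \cite{YZ} has a gap at this point, which was
found by Avramov, Iyengar, Lipman and Nayak. They proved the independence of
$\Sq^R M$ from $R$ using the model structure on noncommutative DG algebras
\cite[Theorem 3.2]{AILN}. The full theorem, also for DG rings, was proved by
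Yekutieli \cite{Ye1}. He extends the square to a ``rectangle'' operation for
noncommutative DG rings, constructs a homotopy between $w$ and $w'$ on a
noncommutative semi-free resolution, and follows this homotopy through the
module resolutions with the help of a cylinder DG ring.

Our proof avoids all of these steps. We replace $R \ot_A R$ by
$R_1 \ot_A R_2$, where $R_1$ and $R_2$ are two resolutions of $B$, {\em only
one of which has to be flat}. While the second factor stays flat, the first
factor $S$ may be collapsed onto $C$ itself, and then $w$ and $w'$ become
equal. So $(w, w)$ and $(w', w)$ induce the same morphism, and by symmetry so
do $(w', w)$ and $(w', w')$. This is Lemma \ref{lem:bal}. Apart from the basic
formalism of derived categories, the only input is the existence of flat
resolutions. The proof of Theorem \ref{thm0.1} is complete at the end of
Section \ref{sec2}.

The remaining sections draw the consequences. For noetherian $B$, a {\em rigid
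complex} over $B$ relative to $A$ is a pair $(M, \rho)$, where
$M \in \Dbf(B)$ has finite flat dimension over $A$, and
$\rho : M \iso \Sq_{B/A} M$ is an isomorphism.

\begin{thm} \label{thm0.2}
A rigid complex $(M, \rho)$ for which $B \to \Hom_{\D(B)}(M, M)$ is bijective
has no automorphism besides the identity.
\end{thm}

This is repeated as Theorem \ref{thm:aut}.

For a finite homomorphism $f : B \to C$ put $f^{\flat} M := \RHom_B(C, M)$.
For an essentially smooth one put $f^{\sharp} M := M \ot_B \omega_{C/B}$,
where $\omega_{C/B}$ equals $\Omega^m_{C/B}[m]$ on each connected component of
relative dimension $m$.

\begin{thm} \label{thm0.3}
Let $A$ be noetherian, let $f : B \to C$ be a homomorphism between essentially
finite type $A$-algebras, and let $(M, \rho)$ be a rigid complex over $B$
relative to $A$. Each of the following complexes is canonically a rigid
complex over $C$ relative to $A$\textup{:}
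\begin{enumerate}
\item $M \Lot_B N$, for any rigid complex $N$ over $C$ relative to
$B$\textup{;}
\item $f^{\flat} M$, if $f$ is finite and $f^{\flat} M$ has finite flat
dimension over $A$\textup{;}
\item $f^{\sharp} M$, if $f$ is essentially smooth.
\end{enumerate}
These constructions are functorial in the rigid complexes and compatible with
composition of ring homomorphisms.
\end{thm}

See Theorems \ref{thm:ten}, \ref{thm:fin} and \ref{thm:sm}. In \cite{YZ} part
(1) carries the extra assumption that $B \to \Hom_{\D(B)}(M, M)$ is bijective;
we do not need it.

\begin{thm} \label{thm0.4}
Every essentially finite type algebra $B$ over a regular noetherian ring $\K$
of finite Krull dimension has a rigid complex $(M, \rho)$ relative to $\K$ for
which $B \to \Hom_{\D(B)}(M, M)$ is bijective.
\end{thm}

This is repeated as Theorem \ref{thm:ex}. Theorems
\ref{thm0.2}--\ref{thm0.4} contain \cite[Theorems 0.2--0.5]{YZ}. No result of
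\cite{YZ}, \cite{AILN} or \cite{Ye1} is used in the proofs.

We close with some attributions. The model for Lemma \ref{lem:bal} is the
classical balancing of $\opn{Tor}$ \cite{CE}. It is also well known that a
derived tensor product of algebras can be computed by resolving one factor.
We have not seen these facts used to compare liftings. The formal passage from
Lemma \ref{lem:bal} to Theorem \ref{thm0.1} follows the plan of \cite{Ye1}.
The constructions in Sections \ref{sec4}--\ref{sec6} are those of \cite{YZ},
which were revised by Ornaghi, Singh and Yekutieli \cite{OSY}; here they are
phrased through the universal property of the square. For the point of view of
$\infty$-categories see \cite{Li}, and for recent work on homotopies between
liftings see \cite{Ye3}.

\tableofcontents

\section{DG Algebras and Their Resolutions} \label{sec1}

In this section we fix terminology and prove the two facts about resolutions
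of algebras that will be needed.

\begin{conv}
DG algebras are non-positive and super-commutative, with odd elements of square
zero. A ring is a DG algebra concentrated in degree $0$. The derived category
of DG $R$-modules is $\D(R)$. Restriction of scalars is omitted from the
notation.
\end{conv}

We use the following standard facts about DG modules; see \cite{Ke} or
\cite[Chapters 10--12]{Ye2}.
\begin{enumerate}
\item[(F1)] Every DG $R$-module has a K-projective resolution $P$. Morphisms
out of $P$ in $\D(R)$ are homotopy classes of homomorphisms. The DG module $P$
is K-flat over $R$, and hence over any DG algebra over which $R$ is K-flat.
\item[(F2)] For a homomorphism $E \to F$, restriction $\D(F) \to \D(E)$ has the
right adjoint $\RHom_E(F, -)$. The counit $\tau$ is evaluation at $1$. If
$E \to F$ is a quasi-isomorphism, then restriction is an equivalence,
compatible with $\RHom$ and $\Lot$.
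\item[(F3)] Let $P_1 \to Q_1$ and $P_2 \to Q_2$ be quasi-isomorphisms of
complexes of $A$-modules. If one of the $P_i$ and one of the $Q_i$ is K-flat,
then $P_1 \ot_A P_2 \to Q_1 \ot_A Q_2$ is a quasi-isomorphism, since both sides
compute the derived tensor product.
\end{enumerate}

The next term is borrowed from \cite{YZ}.

\begin{dfn}
Let $E \to F$ be a homomorphism of DG algebras, $M \in \D(E)$ and
$N \in \D(F)$. A morphism $\phi : N \to M$ in $\D(E)$ is {\em nondegenerate for
$E \to F$} if its adjoint $N \to \RHom_E(F, M)$ is an isomorphism.
Equivalently, composition with $\phi$ is a bijection
$\Hom_{\D(F)}(L, N) \to \Hom_{\D(E)}(L, M)$ for every $L \in \D(F)$.
\end{dfn}

Two properties are immediate from the second description.
\begin{enumerate}
\item[(N1)] If $E \to F$ is a quasi-isomorphism, then every isomorphism
$N \to M$ is nondegenerate for it.
\item[(N2)] Let $E \to F \to G$ be homomorphisms, and let $\phi : N \to M$ be
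nondegenerate for $E \to F$. For $L \in \D(G)$, a morphism $\psi : L \to N$ in
$\D(F)$ is nondegenerate for $F \to G$ if and only if $\phi \circ \psi$ is
nondegenerate for $E \to G$.
\end{enumerate}

The following lemma is Tate's process of killing cycles \cite{Ta}.

\begin{lem} \label{lem:tate}
Every homomorphism of DG algebras $R \to S$ factors as $R \to T \to S$, where
$T$ is a semi-free \textup{(}hence K-projective\textup{)} DG $R$-module with
basis in non-positive degrees, and $T \to S$ is a surjective quasi-isomorphism.
\end{lem}

\begin{proof}
Put $T_{-1} := R$. For $n \geq 0$ consider all pairs $(z, s)$, where $z$ is a
cocycle of degree $1 - n$ in $T_{n-1}$, and $s \in S^{-n}$ is such that $\dd s$
is the image of $z$. Obtain $T_n$ by adjoining a free variable $x$ of degree
$-n$ for each pair, with $\dd x := z$ and $x \mapsto s$. Let
$T := \bigcup T_n$; note that $T$ and $T_{n-1}$ agree in degree $1 - n$.

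The pairs $(0, s)$ show that every cocycle of $S$ lifts to a cocycle of $T$.
The general pairs then show that $T \to S$ is surjective, and injective on
cohomology. The monomials in the variables, filtered by degree, are a
semi-basis of $T$ over $R$.
\end{proof}

\begin{dfn}
A {\em resolution} of an $A$-algebra $B$ is a quasi-isomorphism of DG
$A$-algebras $\epsilon_R : R \to B$. It is {\em flat} if $R$ is K-flat over
$A$. Given $u : B \to C$ and a resolution $S$ of $C$, a {\em lifting} of $u$ is
a homomorphism of DG $A$-algebras $w : R \to S$ with
$\epsilon_S \circ w = u \circ \epsilon_R$.
\end{dfn}

Resolutions are automatically surjective, and flat ones exist by Lemma
\ref{lem:tate}. We stress that $B$ is a resolution of itself.

\begin{lem} \label{lem:roof}
Let $u : B \to C$ be a homomorphism of $A$-algebras, and let $R$ and $S$ be
resolutions of $B$ and $C$. There is a flat resolution $R'$ of $B$, with
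liftings $R' \to R$ of $1_B$ and $R' \to S$ of $u$.
\end{lem}

\begin{proof}
The projection $R \times_C S \to R$ is surjective, and its kernel
$\opn{Ker}(\epsilon_S)$ is acyclic. So $R \times_C S$ is a resolution of $B$.
Apply Lemma \ref{lem:tate} to $A \to R \times_C S$.
\end{proof}

\section{The Squaring Operation} \label{sec2}

In this section we prove the main theorem. The base ring $A$ is arbitrary, and
$B, C, D$ are $A$-algebras.

\begin{dfn}
A {\em mixed resolution} of $B$ is a pair $\bR = (R_1, R_2)$ of resolutions of
$B$, at least one of which is flat. We put $\bR\en := R_1 \ot_A R_2$. It maps
to $B$ by multiplication. A {\em lifting} $\bw : \bR \to \bS$ of $u : B \to C$
is a pair of liftings $w_i : R_i \to S_i$ of $u$.
\end{dfn}

Given $M \in \D(B)$, take K-projective resolutions $P_i \to M$ over $R_i$, and
set
\[ M \bx_{\bR} M := P_1 \ot_A P_2 \in \D(\bR\en) . \]
By (F1) this is a functor of $M$, whose effect on morphisms we write as
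$\phi \bx \phi$. One of the $P_i$ is K-flat over $A$, so the underlying complex
of $A$-modules is $M \Lot_A M$. Define
\[ \Sq^{\bR} M := \RHom_{\bR\en}(B, M \bx_{\bR} M) \in \D(B) . \]
The counit $\tau : \Sq^{\bR} M \to M \bx_{\bR} M$ is nondegenerate for
$\bR\en \to B$.

Let $\bw : \bR \to \bS$ be a lifting of $u : B \to C$, and let $N \in \D(C)$. A
K-projective resolution of $N$ over $R_i$ maps to one over $S_i$ by an
$R_i$-linear quasi-isomorphism, compatible with the maps to $N$ up to homotopy,
and unique up to homotopy. By (F3) the tensor product of these two maps is an
isomorphism
\[ \kappa_{\bw} : N \bx_{\bR} N \iso N \bx_{\bS} N \]
in $\D(\bR\en)$. The uniqueness shows that $\kappa_{\bw}$ is natural in $N$,
that $\kappa_{\bv \circ \bw} = \kappa_{\bv} \circ \kappa_{\bw}$, and that
$\kappa_1 = 1$.

For a morphism $\phi : N \to M$ in $\D(B)$, let
$\Sq^{\bw}(\phi) : \Sq^{\bS} N \to \Sq^{\bR} M$ be the unique morphism in
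$\D(B)$ such that
\begin{equation} \label{eq:def}
\tau \circ \Sq^{\bw}(\phi) = (\phi \bx \phi) \circ \kappa_{\bw}^{-1} \circ \tau
\quad \text{in } \D(\bR\en) .
\end{equation}

For flat resolutions $R, S$ and a lifting $w : R \to S$ we abbreviate
$\Sq^R := \Sq^{(R, R)}$ and $\Sq^w := \Sq^{(w, w)}$. These are the objects and
morphisms of the Introduction; in \cite{YZ} the latter are written
$(u, \phi \ot \phi)$.

\begin{lem} \label{lem:formal}
With the notation above\textup{:}
\begin{enumerate}
\item $\Sq^{1}(1) = 1$. If $\bv$ is a lifting of $C \to D$ with source $\bS$,
$L \in \D(D)$, and $\psi : L \to N$ is a morphism in $\D(C)$, then
$\Sq^{\bv \circ \bw}(\phi \circ \psi) =
\Sq^{\bw}(\phi) \circ \Sq^{\bv}(\psi)$.
\item If $\bw$ is a lifting of $1_B$, then $\Sq^{\bw}(1_M)$ is an isomorphism.
\item $\Sq^{\bw}(c \phi) = c^2 \Sq^{\bw}(\phi)$ for $c \in C$, where $c$ acts
on the sources of these morphisms.
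\end{enumerate}
\end{lem}

\begin{proof}
(1) By the properties of $\kappa$, the right side of each equation satisfies
the condition (\ref{eq:def}) that defines the left side.

\medskip \noindent
(2) The map $\bR\en \to \bS\en$ is a quasi-isomorphism by (F3). By (N1) and
(N2), the morphism $\kappa_{\bw}^{-1} \circ \tau$ is nondegenerate for
$\bR\en \to B$. Its adjoint is $\Sq^{\bw}(1_M)$.

\medskip \noindent
(3) By (1) it is enough to show that $\Sq^1(c 1_N) = c^2$. Lift $c$ to
$c_i \in S_i^0$. Then $(c 1_N) \bx (c 1_N)$ is multiplication by $c_1 \ot c_2$,
which commutes with $\tau$ and acts on $\Sq^{\bS} N$ as $c^2$.
\end{proof}

Here is the key step.

\begin{lem}[Balancing] \label{lem:bal}
Let $R$ and $S$ be flat resolutions of $B$ and $C$, and let $w, w' : R \to S$
be liftings of the same homomorphism $u$. Then $\Sq^w(\phi) = \Sq^{w'}(\phi)$.
\end{lem}

\begin{proof}
Since $S$ is flat, $(C, S)$ is a mixed resolution of $C$. In the diagram
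\[ \xymatrix @C=10ex {
(R, R) \ar@<0.6ex>[r]^{(w, w)} \ar@<-0.6ex>[r]_{(w', w)}
& (S, S) \ar[r]^{(\epsilon_S, 1)} & (C, S) } \]
both composites are $(u \circ \epsilon_R, w)$. Lemma \ref{lem:formal}(1) gives
\[ \Sq^{(w, w)}(\phi) \circ \Sq^{(\epsilon_S, 1)}(1_N) =
\Sq^{(w', w)}(\phi) \circ \Sq^{(\epsilon_S, 1)}(1_N) . \]
The morphism $\Sq^{(\epsilon_S, 1)}(1_N)$ is invertible by Lemma
\ref{lem:formal}(2). Hence $\Sq^{(w, w)}(\phi) = \Sq^{(w', w)}(\phi)$. The same
argument with $(1, \epsilon_S) : (S, S) \to (S, C)$ gives
$\Sq^{(w', w)}(\phi) = \Sq^{(w', w')}(\phi)$.
\end{proof}

\begin{thm} \label{thm2}
Let $A$ be a ring. For every $A$-algebra $B$ and $M \in \D(B)$ there is an
object $\Sq_{B/A} M \in \D(B)$, with an isomorphism
$\sigma_R : \Sq_{B/A} M \iso \Sq^R M$ for each flat resolution $R$ of $B$. For
every $u : B \to C$, $N \in \D(C)$ and $\phi : N \to M$ in $\D(B)$ there is a
morphism $\Sq_{u/A}(\phi) : \Sq_{C/A} N \to \Sq_{B/A} M$ in $\D(B)$. They have
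the following properties.
\begin{enumerate}
\item $\sigma_R \circ \Sq_{u/A}(\phi) = \Sq^w(\phi) \circ \sigma_S$ for every
lifting $w : R \to S$ of $u$ to flat resolutions.
\item $\Sq_{1/A}(1) = 1$ and
$\Sq_{v \circ u/A}(\phi \circ \psi) = \Sq_{u/A}(\phi) \circ \Sq_{v/A}(\psi)$.
\item $\Sq_{u/A}(c \phi) = c^2 \Sq_{u/A}(\phi)$ for $c \in C$.
\end{enumerate}
Properties \textup{(1)} and \textup{(2)} determine these data up to a unique
isomorphism.
\end{thm}

\begin{proof}
Let $R$ and $S$ be any flat resolutions of $B$ and $C$. By Lemma
\ref{lem:roof} there is a {\em roof} $R \xleftarrow{a} R' \xar{w} S$, in which
$R'$ is flat, $a$ lifts $1_B$ and $w$ lifts $u$. Put
\[ s_{R, S}(\phi) := \Sq^a(1_M)^{-1} \circ \Sq^w(\phi) :
\Sq^S N \to \Sq^R M . \]
By Lemma \ref{lem:formal}, this does not change if we compose $a$ and $w$ with
a lifting $R'' \to R'$ of $1_B$, where $R''$ is flat. By Lemma \ref{lem:roof},
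any two roofs can in this way be given the same middle term, and then they
yield the same morphism by Lemma \ref{lem:bal}. So $s_{R, S}(\phi)$ is
independent of the roof. In particular $s_{R, S}(\phi) = \Sq^w(\phi)$ whenever
$w : R \to S$ lifts $u$.

Next take $v : C \to D$, a morphism $\psi : L \to N$ and a flat resolution $T$
of $D$. Choose a roof $S \xleftarrow{b} S' \xar{w'} T$ for $v$, and then a roof
$R \xleftarrow{a} R' \xar{w} S'$ for $u$. Computing with the roofs
$(a, b \circ w)$, $(b, w')$ and $(a, w' \circ w)$ we get
\begin{equation} \label{eq:comp}
s_{R, S}(\phi) \circ s_{S, T}(\psi) =
\Sq^a(1)^{-1} \circ \Sq^w(\phi) \circ \Sq^{w'}(\psi) =
s_{R, T}(\phi \circ \psi) .
\end{equation}

Now fix a flat resolution $R_B$ of each $B$, and define
\[ \Sq_{B/A} M := \Sq^{R_B} M , \quad \sigma_R := s_{R, R_B}(1_M) , \quad
\Sq_{u/A}(\phi) := s_{R_B, R_C}(\phi) . \]
Properties (1) and (2) follow from (\ref{eq:comp}), and (3) from Lemma
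\ref{lem:formal}(3).

Given a second such system, with isomorphisms $\sigma'_R$, properties (1) and
(2) and Lemma \ref{lem:roof} show that $(\sigma'_R)^{-1} \circ \sigma_R$ is
independent of $R$. This is the required isomorphism.
\end{proof}

We write $\Sq_{B/A}(\phi)$ for $\Sq_{1_B/A}(\phi)$.

\begin{rem}
Sections \ref{sec1} and \ref{sec2} apply without change when $A, B, C, D$ are
DG algebras, as they are in \cite{Ye1}. One only has to require that
resolutions be surjective, and to take $c \in C^0$.
\end{rem}

\section{Tensor Evaluation} \label{sec3}

This section contains the finiteness statement used for rigid complexes. Part
(a) of Proposition \ref{prop:ev} is standard.

A DG module $Y$ over a DG algebra $K$ has {\em finite flat dimension} if
$\HH Y$ is bounded above, and for some $d$ the functor $- \Lot_K Y$ sends
$\D^{\geq 0}(K)$ into $\D^{\geq -d}(K)$. When $K$ is a ring this is the usual
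notion. In that case, if $P$ is a bounded above complex of flat modules
representing $Y$, then the smart truncations of $P$ in sufficiently low degrees
are bounded complexes of flat modules representing $Y$.

We call a DG $E$-module $L$ {\em pseudo-coherent} if $\HH^0 E$ is noetherian,
all $\HH^i E$ and $\HH^i L$ are finitely generated over it, and $\HH L$ is
bounded above. Such an $L$ has a semi-free resolution with finitely many basis
elements in each degree, and none in high degrees. It is built by repeatedly
killing the top cohomology of the cone, which is finitely generated at each
step.

\begin{lem} \label{lem:pc}
Let $B$ be essentially of finite type over a noetherian ring $A$, with flat
resolution $R$. Then $B$ is pseudo-coherent over $R \ot_A R$.
\end{lem}

\begin{proof}
Write $B$ as a quotient of a localization $P$ of some $A[t_1, \ldots, t_n]$,
and resolve $B$ by a complex $G$ of finitely generated free $P$-modules. Then
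$\HH^{-i}(R \ot_A R) = \opn{Tor}^A_i(B, B) = \HH^{-i}(G \ot_A G)$ is finitely
generated over the noetherian ring $P \ot_A P$, which acts through its quotient
$B \ot_A B$.
\end{proof}

\begin{lem} \label{lem:kflat}
Over a noetherian ring $K$, a bounded below complex $Z$ of flat modules that
has finite flat dimension is K-flat.
\end{lem}

\begin{proof}
We may assume that $K$ is local, of Krull dimension $d$. By Auslander and
Buchsbaum \cite{AB}, a module $V$ of finite flat dimension $n$ satisfies
$n \leq d$. Indeed, $\opn{Tor}_n(V, -)$ is left exact and is nonzero on some
$K / \p$. This module embeds in $K_{\p} / (x_1, \ldots, x_r)$, where
$x_1, \ldots, x_r$ is a maximal regular sequence in $\p K_{\p}$. The latter
module has flat dimension at most $r$, so $n \leq r \leq d$.

Truncating a projective resolution of $Z$ gives a quasi-isomorphism $Z' \to Z$,
with $Z'$ a bounded complex of flat modules. Its cone $W$ is an acyclic bounded
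below complex of flat modules. So the modules of cocycles $V^i \subset W^i$
have finite flat dimension. Since $V^i$ is a $d$-th syzygy of $V^{i + d}$ by
flat modules, it is flat. Thus $W$ is the increasing union of the bounded
complexes of flat modules $(\cdots \to W^{i-1} \to V^i \to 0)$. Hence $W$ is
K-flat, and so is $Z$.
\end{proof}

\begin{prop} \label{prop:ev}
Let $K \to E$ be a homomorphism of DG algebras, let $L$ be a pseudo-coherent DG
$E$-module, let $X \in \D(E)$ have bounded cohomology, and let $Y \in \D(K)$.
The evaluation morphism
\[ \RHom_E(L, X) \Lot_K Y \to \RHom_E(L, X \Lot_K Y) \]
is an isomorphism in each of these cases\textup{:}
\begin{enumerate}
\item[(a)] $Y$ has finite flat dimension over $K$.
\item[(b)] $K$ is a noetherian ring, $\HH Y$ is bounded, and both $X$ and
$\RHom_E(L, X)$ have finite flat dimension over $K$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take $L$ semi-free as above, and let $L_n$ be generated by the basis
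elements of degree $> -n$. The assertion holds for $L_n$, which has a finite
semi-basis. The quotient $L / L_n$ lives in degrees $\leq -n$. So for $L / L_n$
both sides have cohomology only in degrees $\geq n - c$, with $c$ independent
of $n$. Now let $n$ tend to infinity.

\medskip \noindent
(b) By Lemma \ref{lem:tate} and (F2) we may assume that each $E^i$ is a free
$K$-module. Take $L$ semi-free as above, and $Y$ a bounded complex. After
replacing $X$ by a truncation of a bounded above semi-free resolution, it is a
bounded complex of flat $K$-modules. Each component of $Z := \Hom_E(L, X)$ is
then a finite sum of components of $X$, the complex $Z$ is bounded below, and
$Z \ot_K Y \to \Hom_E(L, X \ot_K Y)$ is bijective. Both tensor products are
derived ones, because $X$ is K-flat, and so is $Z$ by Lemma \ref{lem:kflat}.
\end{proof}

\section{Rigid Complexes} \label{sec4}

In this section we define rigid complexes and construct their tensor products.

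\begin{dfn}
Let $B$ be a noetherian $A$-algebra. A {\em rigid complex} over $B$ relative to
$A$ consists of a complex $M \in \Dbf(B)$ of finite flat dimension over $A$,
and a {\em rigidifying isomorphism} $\rho_M : M \iso \Sq_{B/A} M$.

Given $u : B \to C$ and a rigid complex $(N, \rho_N)$ over $C$ relative to $A$,
a morphism $\phi : N \to M$ in $\D(B)$ is a {\em rigid trace morphism} if
$\rho_M \circ \phi = \Sq_{u/A}(\phi) \circ \rho_N$. When $u = 1_B$ we call it a
{\em rigid morphism}.
\end{dfn}

By Theorem \ref{thm2}(2), a composite of rigid trace morphisms is again one. If
$A$ is noetherian, then $A = \Sq_{A/A} A$ is the {\em tautological} rigid
complex over itself.

\begin{thm} \label{thm:aut}
If $(M, \rho)$ is a rigid complex and $B \to \Hom_{\D(B)}(M, M)$ is bijective,
then $1_M$ is its only rigid automorphism.
\end{thm}

\begin{proof}
An automorphism of $M$ is multiplication by a unit $b$. If it is rigid, then
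$b \rho = b^2 \rho$ by Theorem \ref{thm2}(3), so $b = 1$.
\end{proof}

Given a flat resolution $R$ of $B$, write $M \bx_A M$ for
$M \bx_{(R, R)} M$. By adjunction, a morphism $\rho_M : M \to \Sq_{B/A} M$ is
the same as a morphism
\[ \delta_M := \tau \circ \sigma_R \circ \rho_M : M \to M \bx_A M \]
in $\D(R \ot_A R)$, which we call its {\em comultiplication}. The morphism
$\rho_M$ is invertible exactly when $\delta_M$ is nondegenerate for
$R \ot_A R \to B$. If $w : R \to S$ lifts $u$, then by (\ref{eq:def}) and
Theorem \ref{thm2}(1) the equation
$\rho_M \circ \phi = \Sq_{u/A}(\phi) \circ \rho_N$ is equivalent to
\begin{equation} \label{eq:rig}
\delta_M \circ \phi =
(\phi \bx \phi) \circ \kappa_{(w, w)}^{-1} \circ \delta_N .
\end{equation}
For $u = 1_B$ and $\phi = 1_M$ this tells how $\delta_M$ depends on $R$.

\begin{conv}
From now on $A$ is noetherian, and $B, C, D$ are essentially finite type
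$A$-algebras.
\end{conv}

A {\em tower} for $f : B \to C$ is a lifting $R \to T$ of $f$, where $R$ is a
flat resolution of $B$ and $T$ is K-flat over $R$. Towers exist by Lemma
\ref{lem:tate}. Any two towers $(R, T)$ and $(R', T')$ receive morphisms from a
third: choose $R''$ mapping to $R$ and $R'$ by Lemma \ref{lem:roof}, and apply
Lemma \ref{lem:tate} to $R'' \to T \times_C T'$.

\begin{thm} \label{thm:ten}
Let $f : B \to C$ be a homomorphism of $A$-algebras, let $(M, \rho_M)$ be a
rigid complex over $B$ relative to $A$, and let $(N, \rho_N)$ be a rigid
complex over $C$ relative to $B$.
\begin{enumerate}
\item There is a canonical rigidifying isomorphism $\rho_M \ot \rho_N$, making
$M \Lot_B N$ a rigid complex over $C$ relative to $A$. It is functorial for
rigid morphisms in both arguments.
\item Given also $C \to D$ and a rigid complex $(L, \rho_L)$ over $D$ relative
to $C$, one has
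$(\rho_M \ot \rho_N) \ot \rho_L = \rho_M \ot (\rho_N \ot \rho_L)$.
\end{enumerate}
\end{thm}

\begin{proof}
The complex $M \Lot_B N$ has finitely generated cohomology modules. It has
finite flat dimension over $A$, because $M$ has finite flat dimension over $A$
and $N$ over $B$. So it lies in $\Dbf(C)$. The rest takes four steps.

\medskip \noindent
Step 1: construction. Choose a tower $(R, T)$. Then $\bar{T} := B \ot_R T$ is a
flat resolution of $C$ as a $B$-algebra. Put
\[ E := R \ot_A R , \qquad F := T \ot_A T , \qquad
\bar{F} := B \ot_E F = \bar{T} \ot_B \bar{T} . \]
Take K-projective resolutions $P \to M$ over $R$ and $Q \to N$ over $T$, and
put $X := P \ot_A P$ and $Y := Q \ot_A Q$. Both $F$ and $Y$ are K-flat over
$E$. Now $B \ot_R Q$ is a K-projective resolution of $N$ over $\bar{T}$, and
$P \ot_R Q$ is one of $M \Lot_B N$ over $T$. Hence, with the Koszul sign rule,
\[ N \bx_B N = B \ot_E Y , \qquad
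(M \Lot_B N) \bx_A (M \Lot_B N) = X \ot_E Y . \]
Let $\delta$ be the composite
\begin{equation} \label{eq:cup}
M \Lot_B N \xar{1 \ot \delta_N} M \Lot_B (N \bx_B N) = M \ot_E Y
\xar{\delta_M \ot 1} X \ot_E Y
\end{equation}
in $\D(F)$. We define $\rho_M \ot \rho_N$ to be the morphism whose
comultiplication is $\delta$.

\medskip \noindent
Step 2: $\delta$ is nondegenerate. The first arrow in (\ref{eq:cup}) is a
morphism in $\D(\bar{F})$. Its adjoint for $\bar{F} \to C$ is $1 \ot \rho_N$
followed by the evaluation morphism
\[ M \Lot_B \RHom_{\bar{F}}(C, N \bx_B N) \to
\RHom_{\bar{F}} \bigl( C, M \Lot_B (N \bx_B N) \bigr) . \]
Both $N \bx_B N$ and $\RHom_{\bar{F}}(C, N \bx_B N) \cong N$ have finite flat
dimension over $B$. So this is an isomorphism, by Lemma \ref{lem:pc} and
Proposition \ref{prop:ev}(b).

The adjoint of the second arrow for $F \to \bar{F}$ is $\rho_M \ot 1$ followed
by the evaluation morphism
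\[ \RHom_E(B, X) \ot_E Y \to \RHom_E(B, X \ot_E Y) =
\RHom_F(\bar{F}, X \ot_E Y) . \]
The cohomology of $X$ is bounded. Also $Y$ has finite flat dimension over $E$,
since $Z \ot_E Y = Q \ot_R Z \ot_R Q$ for every DG $E$-module $Z$. So this is
an isomorphism, by Lemma \ref{lem:pc} and Proposition \ref{prop:ev}(a). By
(N2), $\delta$ is nondegenerate for $F \to C$.

\medskip \noindent
Step 3: naturality. A morphism of towers $(R, T) \to (R', T')$, with
comparison maps $P \to P'$ and $Q \to Q'$, gives a map from (\ref{eq:cup}) to
the corresponding sequence for $(R', T')$. It is the identity on the first term
and $\kappa$ on the last. The two squares commute, because
$\delta'_N = \kappa \circ \delta_N$ and $\delta'_M = \kappa \circ \delta_M$ by
(\ref{eq:rig}). Thus $\delta' = \kappa \circ \delta$, which means that the two
towers define the same $\rho_M \ot \rho_N$. Since any two towers receive
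morphisms from a third, $\rho_M \ot \rho_N$ is independent of the tower.

Likewise, by (\ref{eq:rig}) rigid morphisms $\phi$ and $\psi$ in the two
arguments induce a map between the sequences (\ref{eq:cup}). It is
$\phi \ot \psi$ on the first term and $(\phi \ot \psi) \bx (\phi \ot \psi)$ on
the last. So $\phi \ot \psi$ is rigid.

\medskip \noindent
Step 4: associativity. Choose a tower $(T, U)$ for $C \to D$, and a
K-projective resolution $W \to L$ over $U$. Put $Z := W \ot_A W$. Compute the
left side of (2) with the towers $(R, T)$ and $(T, U)$, and the right side with
$(\bar{T}, B \ot_R U)$ and $(R, U)$. By (\ref{eq:cup}), both comultiplications
are the composite
\[ \begin{aligned}
M \Lot_B N \Lot_C L & \xar{1 \ot 1 \ot \delta_L} (M \Lot_B N) \ot_F Z
\xar{1 \ot \delta_N \ot 1} M \ot_E Y \ot_F Z \\
& \xar{\delta_M \ot 1 \ot 1} X \ot_E Y \ot_F Z .
\end{aligned} \]
\end{proof}

Taking $T = Q = R$ shows that tensoring with the tautological rigid complex $B$
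leaves $(M, \rho_M)$ unchanged.

\section{Rigidity and Finite Homomorphisms} \label{sec5}

In this section $f : B \to C$ is a finite homomorphism of $A$-algebras. We
write $f^{\flat} M := \RHom_B(C, M)$, and denote the counit by
$\Tr : f^{\flat} M \to M$.

\begin{thm} \label{thm:fin}
Let $(M, \rho)$ be a rigid complex over $B$ relative to $A$, such that
$N := f^{\flat} M$ has finite flat dimension over $A$.
\begin{enumerate}
\item The complex $N$ lies in $\Dbf(C)$, and it has a unique rigidifying
isomorphism $f^{\flat}(\rho)$ for which $\Tr$ is a rigid trace morphism.
\item The rigid complex $(N, f^{\flat}(\rho))$ is functorial in $(M, \rho)$.
\item If $g : C \to D$ is finite, and
$g^{\flat} f^{\flat} M = (g \circ f)^{\flat} M$ has finite flat dimension over
$A$, then $g^{\flat}(f^{\flat}(\rho)) = (g \circ f)^{\flat}(\rho)$.
\end{enumerate}
\end{thm}

The proof rests on one lemma.

\begin{lem} \label{lem:fin}
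The morphism $\Sq_{f/A}(\Tr) : \Sq_{C/A} N \to \Sq_{B/A} M$ is nondegenerate
for $f$.
\end{lem}

\begin{proof}
Choose a tower $(R, T)$, and put $E := R \ot_A R$ and $F := T \ot_A T$. By
(\ref{eq:def}) and (N2) it suffices to show that
$(\Tr \bx \Tr) \circ \kappa^{-1} : N \bx_A N \to M \bx_A M$ is nondegenerate
for $E \to F$. By (F2) we have $N = \RHom_R(T, M)$ in $\D(T)$, with $\Tr$ being
evaluation at $1$. So the adjoint in question is the map that takes the tensor
product of two homomorphisms. As a morphism in $\D(A)$ it is the composite
\[ \begin{aligned}
\RHom_R(T, M) \Lot_A N & \to \RHom_R(T, M \Lot_A N) \\
& \to \RHom_R \bigl( T, \RHom_R(T, M \Lot_A M) \bigr) = \RHom_E(F, M \bx_A M)
\end{aligned} \]
of two evaluation morphisms. The DG $R$-module $T$ is pseudo-coherent, since
$C$ is finite over $B$. Both $N$ and $M$ have finite flat dimension over $A$.
Hence both arrows are isomorphisms by Proposition \ref{prop:ev}(a).
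\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:fin}}]
(1) The cohomology of $N$ is bounded, and finitely generated in each degree. By
Lemma \ref{lem:fin} there is a unique $\rho_N : N \to \Sq_{C/A} N$ in $\D(C)$
with $\Sq_{f/A}(\Tr) \circ \rho_N = \rho \circ \Tr$. It is an isomorphism,
because $\rho \circ \Tr$ is nondegenerate too.

\medskip \noindent
(2) Let $\phi : M \to M'$ be rigid, where $M'$ also satisfies the hypothesis.
Put $N' := f^{\flat} M'$ and $\psi := f^{\flat}(\phi)$, so that
$\Tr \circ \psi = \phi \circ \Tr$. The morphisms $\rho_{N'} \circ \psi$ and
$\Sq_{C/A}(\psi) \circ \rho_N$ both become $\rho_{M'} \circ \phi \circ \Tr$
when followed by $\Sq_{f/A}(\Tr)$. By Lemma \ref{lem:fin} they are equal.

\medskip \noindent
(3) The counit for $g \circ f$ is the composite of the counits for $g$ and $f$.
So it is a rigid trace morphism for $g^{\flat}(f^{\flat}(\rho))$, and the
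uniqueness in (1) applies.
\end{proof}

\section{Rigidity and Essentially Smooth Homomorphisms} \label{sec6}

In this section we treat essentially smooth homomorphisms, and then prove the
existence theorem.

Let $f : B \to C$ be {\em essentially smooth}, i.e.\ essentially of finite type
and formally smooth. Put $E := C \ot_B C$ and $I := \opn{Ker}(E \to C)$, and
identify $\opn{Spec} C$ with the diagonal in $\opn{Spec} E$. We use these
standard facts from \cite[Sections 16 and 17]{EGA}. The algebra $C$ is flat
over $B$, the module $\Omega^1_{C/B} \cong I / I^2$ is finitely generated
projective, and $I$ is generated by a regular sequence at each prime of the
diagonal. If $C \to D$ is also essentially smooth, then so is $B \to D$, and
the sequence
\[ 0 \to D \ot_C \Omega^1_{C/B} \to \Omega^1_{D/B} \to \Omega^1_{D/C} \to 0 \]
is exact.

To keep track of signs we place $\Omega^1_{C/B}$ in degree $-1$. Its top
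exterior power, taken on each connected component, is the complex
$\omega_{C/B}$; it equals $\Omega^m_{C/B}[m]$ where the rank is $m$. We use $C$
as its own flat resolution over $B$. Then for $\omega := \omega_{C/B}$ we have
$\omega \bx_B \omega = \omega \ot_B \omega$.

{\em Coordinates} at a prime $\q$ of the diagonal are elements
$x = (x_1, \ldots, x_m)$ of $C$ such that the $\dd x_i$ are a basis of
$\Omega^1_{C/B}$ at $\q$. The elements $t_i := x_i \ot 1 - 1 \ot x_i$ then
generate $I_{\q}$ minimally, so they form a regular sequence. Let $K_x$ be
their Koszul complex, with generators $e_i$ of degree $-1$ and
$\dd e_i = t_i$. Put $e_x := e_1 \cdots e_m$ and
$\xi := \dd x_1 \cdots \dd x_m$. On a neighborhood of $\q$ in $\opn{Spec} E$,
the complex $K_x \xi$ is a free resolution of $\omega = C \xi$, and we define
\[ \delta_x : K_x \xi \to \omega \ot_B \omega , \qquad
e_x \xi \mapsto \xi \ot \xi , \]
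to be zero in all other degrees. This is a form of the fundamental local
isomorphism of \cite[Section III.7]{RD}.

\begin{lem} \label{lem:om}
There is a unique morphism $\delta : \omega \to \omega \ot_B \omega$ in $\D(E)$
that is represented locally by $\delta_x$, for all coordinates $x$. It is
nondegenerate for $E \to C$, and so it makes $\omega$ a rigid complex over $C$
relative to $B$.
\end{lem}

\begin{proof}
The $E$-module $H := \Hom_{\D(E)}(\omega, \omega \ot_B \omega)$ is killed by
$I$. Its formation commutes with localization, because $E$ is noetherian. So
the $\delta_x$ glue to a unique element of $H$, provided they agree at each
$\q$.

Let $x'$ be other coordinates at $\q$, and write $t'_i = \sum_j g_{ij} t_j$ in
$E_{\q}$. Let $\Delta := \det(g_{ij})$, and let $c$ be its image modulo $I$, so
that $\xi' = c \xi$. The formulas $e'_i \mapsto \sum_j g_{ij} e_j$ and
$\xi' \mapsto \Delta \xi$ define a map of resolutions
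$K_{x'} \xi' \to K_x \xi$. Its composite with $\delta_x$ sends $e_{x'} \xi'$ to
$\Delta^2 (\xi \ot \xi)$, while $\delta_{x'}$ sends it to
$(c \ot c)(\xi \ot \xi)$. Since $\Delta^2 \equiv c \ot c$ modulo $I$, the two
classes in $H_{\q}$ agree.

Nondegeneracy is a local question. Near $\q$, the cohomology of
$\Hom_E(K_x, \omega \ot_B \omega)$ is concentrated in degree $-m$, and is free
over $C$ on the class of $e_x \mapsto \xi \ot \xi$. The adjoint of $\delta_x$
sends $\xi$ to this class, up to sign.
\end{proof}

We denote this rigidifying isomorphism of $\omega_{C/B}$ by $\rho_{C/B}$.

\begin{lem} \label{lem:tr}
Let $B \to C \to D$ be essentially smooth homomorphisms. Under the isomorphism
$\omega_{C/B} \ot_C \omega_{D/C} \iso \omega_{D/B}$ given by multiplication of
forms, one has $\rho_{C/B} \ot \rho_{D/C} = \rho_{D/B}$.
\end{lem}

\begin{proof}
We compute (\ref{eq:cup}) over the base $B$, with the tower $(C, D)$. Thus
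\[ F = D \ot_B D , \qquad X = \omega_{C/B} \ot_B \omega_{C/B} , \qquad
Y = \omega_{D/C} \ot_B \omega_{D/C} . \]
As in the previous proof, it is enough to compare the two comultiplications
after localizing at a prime of the diagonal in $\opn{Spec} F$. Choose
coordinates $x = (x_1, \ldots, x_m)$ for $C / B$ and $y = (y_1, \ldots, y_n)$
for $D / C$ there, with top forms $\xi$ and $\eta$. Then $(x, y)$ are
coordinates for $D / B$, with top form $\xi \eta$.

Let $\tilde{K}_y$ be the Koszul complex over $F$ on the elements
$y_j \ot 1 - 1 \ot y_j$. Define $\tilde{\delta}_y : \tilde{K}_y \eta \to Y$ by
$e_y \eta \mapsto \eta \ot \eta$, so that $C \ot_E \tilde{\delta}_y = \delta_y$.
Resolving $\omega_{C/B}$ by $K_x \xi$, we see that (\ref{eq:cup}) is
represented by
\[ K_x \xi \ot_E \tilde{K}_y \eta \xar{1 \ot \tilde{\delta}_y}
K_x \xi \ot_E Y \xar{\delta_x \ot 1} X \ot_E Y . \]
This map sends $e_x \xi \ot e_y \eta$ to $(\xi \ot \xi) \ot (\eta \ot \eta)$.
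The source is identified with $K_{(x, y)} \xi \eta$, and the target with
$\omega_{D/B} \ot_B \omega_{D/B}$. By the Koszul sign rule, these two elements
become
\[ (-1)^{mn} e_x e_y \xi \eta \qquad \text{and} \qquad
(-1)^{mn} \xi \eta \ot \xi \eta . \]
The signs cancel, so the map is $\delta_{(x, y)}$.
\end{proof}

\begin{thm} \label{thm:sm}
Let $f : B \to C$ be an essentially smooth homomorphism of $A$-algebras, and
let $(M, \rho)$ be a rigid complex over $B$ relative to $A$.
\begin{enumerate}
\item The isomorphism $f^{\sharp}(\rho) := \rho \ot \rho_{C/B}$ makes
$f^{\sharp} M := M \ot_B \omega_{C/B}$ a rigid complex over $C$ relative to
$A$, functorially in $(M, \rho)$.
\item If $g : C \to D$ is essentially smooth, then
$g^{\sharp}(f^{\sharp}(\rho)) = (g \circ f)^{\sharp}(\rho)$ under the
isomorphism $g^{\sharp} f^{\sharp} M \cong (g \circ f)^{\sharp} M$ given by
multiplication of forms.
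\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemma \ref{lem:om} and Theorem \ref{thm:ten}(1). Part (2)
follows from Lemma \ref{lem:tr} and Theorem \ref{thm:ten}(2).
\end{proof}

The last result is existence.

\begin{thm} \label{thm:ex}
Let $\K$ be a regular noetherian ring of finite Krull dimension, and let $B$ be
an essentially finite type $\K$-algebra. There is a rigid complex $(M, \rho)$
over $B$ relative to $\K$ such that $B \to \RHom_B(M, M)$ is an isomorphism. In
particular $B \to \Hom_{\D(B)}(M, M)$ is bijective.
\end{thm}

\begin{proof}
Choose a surjection $f : P \to B$, where $P$ is a localization of some
$\K[t_1, \ldots, t_n]$. By Lemma \ref{lem:om}, the complex
$\omega := \omega_{P/\K}$ is rigid over $P$ relative to $\K$. The ring $P$ has
finite global dimension, so $B$ and $M := f^{\flat} \omega$ are perfect
complexes over $P$. As $P$ is flat over $\K$, the complex $M$ has finite flat
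dimension over $\K$, and it is rigid by Theorem \ref{thm:fin}.

By adjunction, the morphism $B \to \RHom_B(M, M)$ is the biduality morphism
\[ B \to \RHom_P \bigl( \RHom_P(B, \omega), \omega \bigr) . \]
This is an isomorphism, because $B$ is perfect over $P$ and
$\omega \cong P[n]$.
\end{proof}

\end{document}
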